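\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\bt}{\bar\vartheta}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vz}{\mathbf z}
\newcommand{\vm}{\mathbf m}
\newcommand{\ve}{\mathbf e}
\newcommand{\vF}{\mathbf F}
\newcommand{\vU}{\mathbf U}
\newcommand{\vV}{\mathbf V}
\newcommand{\vZ}{\mathbf Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bX}{\mathbb X}
\newcommand{\sT}{\mathsf T}
\newcommand{\sE}{\mathsf E}
\newcommand{\sD}{\mathsf D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
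\newcommand{\mf}{\mathfrak F}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Navier--Stokes--Fourier equations without pathwise solutions]{The stochastic Navier--Stokes--Fourier equations may have no pathwise solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a viscous, compressible and heat-conducting fluid driven by a Wiener process, in the setting in which Breit and Feireisl constructed weak martingale solutions. We prove that their theorem cannot be upgraded to solutions that are strong in the probabilistic sense. For every $\alpha<1$ there are an initial density of class $C^\alpha$, a H\"older continuous heat source and a smooth additive noise, arbitrarily close to the data of a homogeneous fluid at rest, such that no solution is determined by the noise on any initial time interval. In particular, pathwise uniqueness fails. Without noise, the construction gives two weak solutions of the deterministic system with the same data. Neither phenomenon occurs for $\alpha>1$.
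\end{abstract}

\maketitle

\section{Introduction}

Global existence theorems for stochastically forced fluids in three dimensions typically produce \emph{martingale solutions}, for which the probability space is among the unknowns. This is so for the incompressible Navier--Stokes equations \cite{FlGa}, for barotropic fluids \cite{BrHo,BFHbook}, and for heat-conducting fluids \cite{BF,SmTr}. One would prefer \emph{pathwise}, or probabilistically strong, solutions, whose state is a function of the data and of the past of the noise. Whether they exist is a basic question of the subject, see \cite{Fl} for the incompressible case.

Pathwise solutions are available locally in time for regular data \cite{BFHloc}. Global ones have been obtained by giving up the energy inequality \cite{HZZ}, or by passing to measure-valued solutions \cite{GL}. For weak solutions that obey the energy balance, the classical route is the theorem of Yamada and Watanabe, which requires pathwise uniqueness.

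This paper concerns the full Navier--Stokes--Fourier system for the density $\vr$, the temperature $\vt$ and the velocity $\vu$ in a bounded domain $Q\subset\R^3$:
\begin{subequations}\label{NSF}
\begin{align}
\dd\vr+\Div(\vr\vu)\,\dd t&=0,\label{NSFa}\\
\dd(\vr\vu)+[\Div(\vr\vu\otimes\vu)+\nabla p]\,\dd t&=\Div\bS\,\dd t+\vr\vF\,\dd W,\label{NSFb}\\
\dd(\vr e)+\Div(\vr e\vu-\kappa(\vt)\nabla\vt)\,\dd t&=[\bS:\nabla\vu-p\Div\vu+\vr H]\,\dd t,\label{NSFc}
\end{align}
\end{subequations}
with the boundary conditions
\begin{equation}\label{BC}
\vu|_{\partial Q}=0,\qquad\nabla\vt\cdot\mathbf n|_{\partial Q}=0.
\end{equation}
The pressure $p$ and the internal energy $e$ are functions of $(\vr,\vt)$, the heat source $H\ge0$ is continuous, and
\[
\bS=\bS(\vt,\nabla\vu)=\mu(\vt)\Big(\nabla\vu+\nabla\vu^T-\frac23\Div\vu\,\mathbb I\Big)+\eta(\vt)\Div\vu\,\mathbb I.
\]
Breit and Feireisl \cite{BF} proved that martingale solutions exist in the formulation of Feireisl and Novotn\'y \cite{FN}, where \eqref{NSFc} is replaced by the entropy inequality and the balance of total energy. They left two questions open: the existence of pathwise solutions, and uniqueness, which they note is unknown even without noise.

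We answer both questions in the negative, within the hypotheses of \cite{BF}. Theorem \ref{thm:main} gives data for which \emph{every} martingale solution contains randomness that comes neither from the initial state nor from the noise. Theorem \ref{thm:det} gives two weak solutions of the deterministic system. In both cases the fluid is initially at rest, its temperature is constant, and its density is almost constant and almost Lipschitz.

Non-uniqueness in the energy class is known for incompressible flows, with a singular force \cite{ABC} or a singular initial velocity \cite{HWY,HQSZ}, and there are stochastic versions of the former result \cite{BJLZ,HZZ2}. For barotropic fluids with the classical viscosity, convex integration has recently given non-uniqueness of distributional solutions outside the class of solutions with an energy inequality \cite{HuZh,LQZ}. Non-uniqueness does not exclude pathwise solutions, however. To exclude them one has to control all solutions, rather than construct some.

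Our mechanism is a moir\'e effect. The heat released per unit volume is $\vr H$. Suppose that $\vr$ contains a pattern $\cos(kx_1)$, which moves with the fluid, and that $H$ contains a pattern $\sin(kx_1)$, which does not. If the fluid is displaced by $y$ in the direction $x_1$, the product of the two patterns has mean $\frac12\sin(ky)$. Thus a displacement of size $1/k$ decides whether a small region receives more or less heat than its surroundings. Thermal expansion then displaces the fluid in a second region, where a coarser pattern repeats the process at a later time. We arrange infinitely many such stages, accumulating at $t=0$. The normalized heat $Y_n$ released at stage $n$ satisfies
\[
Y_n\approx\sin\big(\zeta_n+c\,n^4Y_{n+1}+\cdots\big),
\]
where $\zeta_n$ is a Gaussian functional of the noise. This is a variant of Tsirelson's equation \cite{Ts}, see also \cite{YY}, from which we borrow the idea that a backward recursion with fresh noise at each step can have only non-strong solutions.

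Most of the work lies in proving this recursion for an arbitrary weak solution. The tool is the relative energy of \cite{FN12}, but weak--strong stability cannot be applied directly, for two reasons. First, the energy balance is global in space, while the signal at stage $n$ is much smaller than the patterns waiting for later stages. We therefore compare with an exact flow that carries the coarser patterns (Section \ref{sec:ref}). Second, the density gradient of this flow is too large for Gronwall's lemma. In Section \ref{sec:bounds} we show that, where this gradient is large, the difference of the velocities is much smaller than the relative energy predicts. Section \ref{sec:rec} derives the recursion, and Section \ref{sec:proofs} concludes the proofs.

\section{Mathematical framework and the main results}

\subsection{Structural and constitutive assumptions}\label{sec:hyp}

The domain $Q$ is of class $C^{2+\gamma_0}$, $\gamma_0>0$. As in \cite{BF,FN}, we put $Z=\vr\vt^{-3/2}$ and
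\[
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad e=\frac32\frac{\vt^{5/2}}{\vr}P(Z)+a\frac{\vt^4}{\vr},\qquad s=S(Z)+\frac{4a}3\frac{\vt^3}{\vr},
\]
where $a>0$, $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$, and
\[
0<\frac{\frac53P(Z)-ZP'(Z)}{Z}\le C,\qquad S'(Z)=-\frac32\frac{\frac53P(Z)-ZP'(Z)}{Z^2},\qquad\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0.
\]
The coefficients $\mu,\eta,\kappa$ belong to $C^1[0,\infty)$, the derivatives $\mu',\eta'$ are bounded, and
\[
C^{-1}(1+\vt)\le\mu\le C(1+\vt),\quad0\le\eta\le C(1+\vt),\quad C^{-1}(1+\vt^3)\le\kappa\le C(1+\vt^3).
\]
We also suppose that $P,\mu,\eta,\kappa$ are smooth on $(0,\infty)$. An example is $P(Z)=Z+Z^{5/3}$. These hypotheses imply Gibbs' relation $\vt\,\dd s=\dd e+p\,\dd(1/\vr)$, and
\begin{equation}\label{thermo}
\begin{gathered}
p_\vr,\ p_\vt,\ e_\vt>0,\qquad e_\vt=\vt s_\vt,\qquad\vr^2s_\vr=-p_\vt,\\
\vr^{5/3}+\vt^4+p\le C\vr e,\qquad|\vr s|\le C\vt^3+C\vr(1+|\log\vr|+|\log\vt|).
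\end{gathered}
\end{equation}

\subsection{Martingale solutions}

Let $W=(\beta_k)_{k\ge1}$ be a cylindrical Wiener process. We only need additive noise with one mode. Thus $\vr\vF\,\dd W$ means $\vr\vF(x)\,\dd\beta$, where $\beta=\beta_1$ and $\vF\in C_c^\infty(Q;\R^3)$. The source $H$ and the initial state
\begin{equation}\label{IC}
(\vr,\vt,\vu)(0)=(\vr_0,1,0)
\end{equation}
are deterministic. The entropy production is denoted by
\[
\Sigma=\vt^{-1}\bS:\nabla\vu+\kappa(\vt)|\nabla\log\vt|^2.
\]

\begin{definition}[\cite{BF}]\label{def:sol}
A \emph{martingale solution} of \eqref{NSF}, \eqref{BC}, \eqref{IC} on $(0,T)$ consists of a stochastic basis $(\Omega,\mf,(\mf_t),\pr)$, an $(\mf_t)$-cylindrical Wiener process $W$, and progressively measurable fields $\vr\ge0$, $\vt>0$, $\vu$, such that the following holds almost surely.
\begin{enumerate}
\item[(a)] $\vr\in C_w([0,T];L^{5/3})$, $\vr\vu\in C_w([0,T];L^{5/4})$, $\vt\in L^\infty_tL^4\cap L^2_tW^{1,2}$, $\vu\in L^2_tW_0^{1,2}$, and all terms below are integrable.
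\item[(b)] Equation \eqref{NSFa} holds against test functions in $C_c^\infty([0,T)\times\R^3)$, and \eqref{NSFb} against test functions compactly supported in $Q$, with the initial values \eqref{IC}.
\item[(c)] For all nonnegative $\psi\in C_c^\infty([0,T)\times\R^3)$,
\[
-\int_Q\vr_0s(\vr_0,1)\psi(0)\ge\int_0^T\!\!\int_Q\Big[\vr s\,\partial_t\psi+(\vr s\vu-\kappa\nabla\log\vt)\cdot\nabla\psi+\Big(\Sigma+\frac{\vr H}\vt\Big)\psi\Big].
\]
\item[(d)] With the initial value given by \eqref{IC},
\[
\dd\int_Q\Big(\frac12\vr|\vu|^2+\vr e\Big)=\int_Q\Big(\vr H+\frac12\vr|\vF|^2\Big)\,\dd t+\int_Q\vr\vF\cdot\vu\,\dd\beta.
\]
\end{enumerate}
For $\vF=0$, non-random fields satisfying (a)--(d) are called a \emph{weak solution}.
\end{definition}

By \cite[Theorem 2.1]{BF}, a martingale solution exists whenever $\vr_0>0$ and $H\ge0$ are continuous up to the boundary. The solutions of \cite{BF} also satisfy moment bounds, which we do not use.

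Let $\mathfrak W$ be the $\sigma$-field generated by $\mf_0$ and the whole path of $W$. If the filtration is generated by $\mf_0$ and $W$, then any solution on that basis is $\mathfrak W$-measurable. Hence the existence of pathwise solutions on a prescribed basis requires, at the very least, a $\mathfrak W$-measurable solution.

\begin{theorem}\label{thm:main}
Assume the hypotheses of Section \ref{sec:hyp}. Let $\alpha\in(0,1)$ and $T,\bar H,\ep>0$, and let $O\Subset Q$ be a ball. There are $\vr_0\in C^\alpha(\overline Q)$, a H\"older continuous $H\ge\bar H/2$ and $\vF\in C_c^\infty(O;\R^3)$, with $\vr_0=1$ and $H=\bar H$ outside $O$ and
\[
\|\vr_0-1\|_{C^\alpha}+\|H-\bar H\|_{L^\infty}+\|\vF\|_{C^1}\le\ep,
\]
such that problem \eqref{NSF}--\eqref{BC}, \eqref{IC} has martingale solutions, and every one of them has the following properties.
\begin{enumerate}
\item[(i)] For every $\mathfrak W$-measurable random field $\tilde\vu$,
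\[
\pr\big(\vu=\tilde\vu\text{ a.e. in }(0,t)\times Q\text{ for some }t>0\big)=0.
\]
In particular, there is no pathwise solution, not even up to a positive stopping time.
\item[(ii)] On an extension of the stochastic basis there is a second solution, with the same data and the same $W$, whose velocity almost surely differs from $\vu$ on every interval $(0,t)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:det}
Let $\vF=0$. There are $\vr_0$ and $H$ with the same regularity, support and smallness as in Theorem \ref{thm:main}, for which the deterministic system has two weak solutions that differ on every interval $(0,t)$.
\end{theorem}

\begin{remark}
Statement (i) concerns all solutions in Definition \ref{def:sol}. It therefore remains true if further conditions are imposed, such as renormalization or a local energy balance. The density $\vr_0$ is smooth away from one point, and $H$ is smooth away from one point of space--time. The restriction $\alpha<1$ cannot be relaxed to any $\alpha>1$, see Proposition \ref{prop:sharp}.
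\end{remark}

\section{Basic construction}\label{sec:data}

\subsection{Removing the stochastic integral}

Put $\vz=\vF\beta(t)$ and $\vv=\vu-\vz$. Almost surely,
\begin{subequations}\label{P}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{Pa}\\
\partial_t(\vr\vv)+\Div(\vr\vv\otimes\vu)+\nabla p&=\Div\bS-\vr\vu\cdot\nabla\vz,\label{Pb}\\
\partial_t(\vr s)+\Div(\vr s\vu)-\Div(\kappa\nabla\log\vt)&=\Sigma+\vr H/\vt+\Xi,\label{Pc}\\
\frac{\dd}{\dd t}\int_Q\Big(\frac12\vr|\vv|^2+\vr e\Big)&=\int_Q\vr H-\int_Q(\vr\vv\otimes\vu+p\mathbb I-\bS):\nabla\vz,\label{Pd}
\end{align}
\end{subequations}
in the weak sense of Definition \ref{def:sol}. Here $\Xi\ge0$ is the Radon measure on $[0,T)\times\overline Q$ defined by the inequality (c). Equation \eqref{Pb} follows from It\^o's product rule for $\beta\int\vr\vF\cdot\boldsymbol\varphi$. For \eqref{Pd}, apply the same rule to $-\beta\int\vr\vu\cdot\vF+\frac12\beta^2\int\vr|\vF|^2$ and add (d). The stochastic integrals cancel, and so do the It\^o corrections.

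Almost every path satisfies, for some $C_\beta<\infty$,
\begin{equation}\label{path}
\|\beta\|_{C^{1/4}[0,T]}\le C_\beta,\qquad|\beta(t)|\le C_\beta\,n2^{-n}\quad\text{for }t\le2\cdot4^{-n},\ n\ge1.
\end{equation}
Until the end of Section \ref{sec:rec} we fix such a path and an arbitrary solution of \eqref{P} with the regularity (a).

\subsection{The data}

We write $B_r$ for the ball of radius $r$ centred at the origin, and choose coordinates with $B_{3R}\subset O$. Set
\[
\iota=10^{-3},\qquad A=8000,\qquad N=K+A-3,
\]
where $K$ is an integer with $K\ge21A^2$ and $K(1-\alpha)>\alpha A$. Choose $\vF\in C_c^\infty(O;\R^3)$ with $\vF=c_Fx_1^N\ve_1$ in $B_{2R}$. For Theorem \ref{thm:main} we take $c_F>0$ and scale $\vF$ to be small. For Theorem \ref{thm:det} we take $\vF=0$. Let
\[
\ell_n=2^{-n},\qquad\ep_n=n^{-20},\qquad b_n=\ell_n^K,\qquad k_n=\ell_n^{-K-A}.
\]
Fix nonnegative, nonzero functions $\chi\in C_c^\infty(B_1)$ and $\hat\chi\in C_c^\infty(0,1)$, and put
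\[
\chi_n(x)=\chi\Big(\frac{x-\ell_n\ve_1}{\ep_n\ell_n}\Big),\qquad\hat\chi_n(t)=\hat\chi\Big(\frac{t-\ell_n^2}{\ep_n^4\ell_n^2}\Big),\qquad\mathcal C_n=\operatorname{supp}(\hat\chi_n\chi_n).
\]
Given \emph{gains} $0\le g_n\le n^4$ and \emph{phases} $\phi_n\in\R$, define
\begin{equation}\label{data}
\vr_0=1+\sum_{n\ge n_*}b_n\chi_n\cos(k_nx_1),\qquad H=\bar H+h,\qquad h=\sum_{n\ge n_*}h_n\hat\chi_n\chi_n\sin(k_nx_1+\phi_n).
\end{equation}
The amplitudes $h_n$ are determined by
\begin{equation}\label{hn}
\frac12b_nh_n\iint\hat\chi_n\chi_n^2=\frac{g_n}{k_n},\qquad\text{so that}\qquad h_n\le Cg_n\ep_n^{-7}\ell_n^{A-5}\le\ell_n^{A-6}
\end{equation}
for $n\ge n_*$, with $n_*$ large. The $\chi_n$ have disjoint supports, and so have the $\hat\chi_n$. Since $b_nk_n^\alpha\to0$ and $h_nk_n^{1/(K+A)}\to0$, the data have the regularity, support and smallness claimed in Theorem \ref{thm:main} once $n_*$ is large.

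\subsection{The recursion}

Define the displacement $y$ and the observables $Y_n\in[-1,1]$ by
\[
y(t,x)=\int_0^tu_1(t',x)\,\dd t',\qquad Y_n=\frac{\iint\hat\chi_n\chi_n^2\sin(k_ny+\phi_n)}{\iint\hat\chi_n\chi_n^2}.
\]

\begin{proposition}\label{prop:rec}
There are numbers $\Gamma_j$, $j\ge1$, lying between two positive constants that depend only on the constitutive relations, and a polynomial $\mathsf f$ that is positive on $[0,1)$, with the following property. Put
\[
c_j=\Gamma_j2^{-j(K+A)},\qquad\zeta_n=\frac{c_F}{\ell_n}\int_0^{\ell_n^2}\mathsf f(t/\ell_n^2)\,\dd\beta(t).
\]
Then every solution of \eqref{P} with the data \eqref{data} satisfies
\begin{equation}\label{rec}
\Big|Y_n-\sin\Big(\phi_n+\zeta_n+\sum_{j\ge1}c_jg_{n+j}Y_{n+j}\Big)\Big|\le n^{-15}\qquad\text{for all }n\ge n_0.
\end{equation}
The number $n_0$ depends on $C_\beta$, but not on the solution, the gains or the phases.
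\end{proposition}

The integral $\zeta_n$ is defined pathwise by integration by parts. In the proof, constants in $\les$ may depend on $C_\beta$ and on all the fixed parameters. They never depend on $n$, the solution, the gains or the phases. We take $n$ large and abbreviate
\[
\ell=\ell_n,\quad b=b_n,\quad k=k_n,\quad\tau=2\ell^2,\quad L=\ell^{1-\iota},\quad\varpi(x)=(|x|^2+L^2)^{1/2}.
\]
All estimates refer to the time interval $(0,\tau)$. There $h$ is supported in $B_{2\ell}$, and $|h|\les\ell^{A-6}$.

We write $\partial^{\le i}M$ for a finite sum of spatial derivatives, of order at most $i$, of functions or measures collectively denoted by $M$. Writing each oscillating factor in \eqref{data} as a derivative gives
\begin{equation}\label{osc}
h=\partial^{\le i}M^{(i)},\quad|M^{(i)}|\les b^i1_{B_{2\ell}}\quad(i=1,2),\qquad\vr_0-1=\partial^{\le1}M,\quad|M|\les|x|^{2K}.
\end{equation}

Finally, let $\bt(t)$ solve $e_\vt(1,\bt)\bt'=\bar H$ with $\bt(0)=1$. Then $(1,\bt,0)$ is the uniformly heated fluid at rest. A bar on a constitutive function denotes its value at $(1,\bt(t))$.

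\section{The reference flow}\label{sec:ref}

Let $r_0$ be obtained from $\vr_0$ by keeping only the terms with $\ell_j\ge L$. With $\gamma=\min\{\gamma_0,1/(K+A)\}$ we have
\begin{equation}\label{r0}
|\vr_0-r_0|\les L^K,\qquad|r_0-1|+|\vz|+|\nabla\vz|\les\varpi^K,\qquad\|r_0\|_{C^\gamma}+\|\varpi^{A+1}\nabla r_0\|_{C^\gamma}\les1.
\end{equation}
We solve the equations with density $r_0$ and constant heat source. A tilde will denote evaluation at this solution. We write $|\cdot|_\varsigma$ for the norm of the parabolic H\"older space $C^{\varsigma/2,\varsigma}([0,\tau]\times\overline Q)$.

\begin{proposition}\label{prop:ref}
For large $n$ there are $r\in C^1([0,\tau]\times\overline Q)$ and $\Theta,\vV\in C^{1+\gamma/2,2+\gamma}$, with initial values $(r_0,1,0)$ and boundary conditions \eqref{BC}, such that, with $\vU=\vV+\vz$ and $D_t=\partial_t+\vU\cdot\nabla$,
\begin{subequations}\label{R}
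\begin{align}
D_tr+r\Div\vU&=0,\label{Ra}\\
r(\partial_t\vV+\vU\cdot\nabla\vU)+\nabla\tilde p&=\Div\tilde\bS,\label{Rb}\\
r\Theta D_t\tilde s&=\Div(\tilde\kappa\nabla\Theta)+\tilde\bS:\nabla\vU+r\bar H.\label{Rc}
\end{align}
\end{subequations}
Moreover, $\frac12\le r,\Theta\le2$, and the function
\[
\fa=|r-1|+|\Theta-\bt|+|\nabla\Theta|+|\vV|+|\nabla\vV|+|\vz|+|\nabla\vz|
\]
satisfies
\begin{gather}
\fa+|\partial_t\Theta|\les1,\qquad|\nabla\Theta|\les\ell,\qquad|\Div\tilde\bS|\les\varpi^{-A-1},\label{high}\\
\|\varpi^{-K}(r-1,\vV)\|_{L^\infty_tL^2}+\|\varpi^{-K}\fa\|_{L^2_tL^2}\les1.\label{low}
\end{gather}
\end{proposition}

\begin{proof}
We use the Schauder theory for parabolic equations with the Neumann condition and for the parabolic Lam\'e system with the Dirichlet condition \cite[Chapters IV, VII]{LSU}, \cite{So}. Suppose that the coefficients and the right-hand side $f$ are in $C^{\gamma/2,\gamma}$ and the initial value is zero. In the Dirichlet case, suppose also that $f(0)=0$ on $\partial Q$. Then there is a unique solution, and its norm $|\cdot|_{2+\gamma}$ is at most $C|f|_\gamma$. Extending the coefficients and $f$ constantly in time shows that $C$ does not depend on $\tau\le1$.

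\emph{Step 1: interpolation.} Put $[\![f]\!]=\|\varpi^{-K}f\|_{L^\infty_tL^2}+\|\varpi^{-K}\nabla f\|_{L^2_tL^2}$. If $\vV(0)=0$ and $[\![\vV]\!]\le1$, then
\begin{equation}\label{interp}
|\vV|_\gamma+|\nabla\vV|_\gamma\les\tau^{1/8}X,\qquad X:=1+|\varpi^{A+1}\vV|_{2+\gamma}.
\end{equation}
Indeed, $\varpi$ is comparable to $\varpi(x)$ on the ball of radius $\varpi(x)/2$ around $x$. On the intersection of this ball with $Q$, the field $\vV$ is $O(\varpi^K)$ in $L^\infty_tL^2$ and $O(X\varpi^{-A-4})$ in $C^{1+\gamma/2,2+\gamma}$. The Gagliardo--Nirenberg inequality gives
\[
|\vV|+|\nabla\vV|\les X\varpi^{2K/7-A-4}\les X\varpi^{A+5}.
\]
Interpolating this with the H\"older bound yields $|\vV|_{1/2}+|\nabla\vV|_{1/2}\les X$. Since $\vV(0)=0$, \eqref{interp} follows.

\emph{Step 2: the density.} Let $\mathcal K$ be the set of pairs $(\vV,\Theta)$ with the prescribed initial and boundary values and
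\[
|\varpi^{A+1}\vV|_{2+\gamma}+|\Theta-\bt|_{2+\gamma}\le C_0,\qquad[\![\vV]\!]+[\![\Theta-\bt]\!]\le1.
\]
For $n$ large in terms of $C_0$, the norms $|\cdot|_\gamma$ of $\vV$, $\nabla\vV$, $\Theta-\bt$ and $\nabla\Theta$ are at most $\frac14$ on $\mathcal K$. In the rest of the proof, constants do not depend on $C_0$, provided $n$ is large in terms of $C_0$.

Given $(\vV,\Theta)\in\mathcal K$, solve \eqref{Ra} by characteristics. Then $\frac12\le r\le2$ and $|r|_\gamma\les1$. The field $G=\varpi^{A+1}\nabla r$ satisfies
\[
D_tG=\big((A+1)\vU\cdot\nabla\log\varpi-\Div\vU-\nabla\vU^T\big)G-r\varpi^{A+1}\nabla\Div\vU.
\]
Here $|\nabla\log\varpi|\le L^{-1}$, $\|\nabla\log\varpi\|_{C^\gamma}\les L^{-2}$ and $\tau\le2L^2$. The last term is $O(1+C_0)$ in $C^\gamma$. Integration along characteristics and \eqref{r0} give $|G|_\gamma\les1$. In the same way, $D_t(r-1)=-r\Div\vU$ gives $\|\varpi^{-K}(r-1)\|_{L^\infty_tL^2}\les1$.

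\emph{Step 3: the fixed point.} Put $c=re_\vt(r,\Theta)$. Define $(\vV^*,\Theta^*)$, with the prescribed initial and boundary values, by
\begin{align*}
rD_t\vV^*-\Div\bS(\Theta,\nabla\vV^*)&=\Div\big(\bS(\Theta,\nabla\vz)-(\tilde p-\bar p)\mathbb I\big)-r\vU\cdot\nabla\vz,\\
cD_t(\Theta^*-\bt)-\Div(\tilde\kappa\nabla\Theta^*)&=\tilde\bS:\nabla\vU-\Theta\tilde p_\vt\Div\vU+r\bar H-c\bt'.
\end{align*}
The compatibility condition holds because $r_0=1$ near $\partial Q$.

Test these equations with $\varpi^{-2K}\vV^*$ and $\varpi^{-2K}(\Theta^*-\bt)$. We have $|\tilde p-\bar p|\les|r-1|+|\Theta-\bt|$, the second right-hand side is $O(|\nabla\vU|+|r-1|+|\Theta-\bt|)$, and $|\partial_tc+\Div(c\vU)|\les1+C_0$. Derivatives of the weight contribute a Gronwall rate $O(L^{-2})$, which is harmless on $(0,\tau)$. With Korn's inequality for $\varpi^{-K}\vV^*$ we obtain
\[
[\![\vV^*]\!]+[\![\Theta^*-\bt]\!]\les\sqrt\tau.
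\]

Next, the Schauder estimate gives $|\Theta^*-\bt|_{2+\gamma}\les1$. The derivatives of $\varpi^{A+1}$ up to order three are bounded uniformly in $L$. So, by the bound on $G$, the field $\varpi^{A+1}\vV^*$ solves the same Lam\'e system with a right-hand side of norm $\les1+|\vV^*|_\gamma+|\nabla\vV^*|_\gamma$. Using \eqref{interp} to absorb the last two terms, we find $|\varpi^{A+1}\vV^*|_{2+\gamma}\les1$.

Hence, for a suitable $C_0$ and all large $n$, the map $(\vV,\Theta)\mapsto(\vV^*,\Theta^*)$ preserves $\mathcal K$. This set is convex and compact in $C^{1,2}_{t,x}$. The map is continuous there, by compactness and uniqueness for the linear problems. Schauder's theorem gives a fixed point, which solves \eqref{R} by \eqref{thermo}. The bounds \eqref{high} and \eqref{low} follow from the definition of $\mathcal K$ and Step 2.
\end{proof}

\section{Uniform bounds for weak solutions}\label{sec:bounds}

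\subsection{Relative energy}

We compare the given solution with the reference flow. Put
\[
\vw=\vu-\vU=\vv-\vV,\qquad\lambda=\log(\vt/\Theta),\qquad\bX=\nabla\vu-e^\lambda\nabla\vU,\qquad\fg(\lambda)=e^{-\lambda}-1+\lambda\ge0.
\]
With the Gibbs function $\tilde g=\tilde e-\Theta\tilde s+\tilde p/r$, define
\[
\sE=\tfrac12\vr|\vw|^2+\vr e-\Theta\vr s-\tilde g\vr+\tilde p,\qquad\sD=e^{-\lambda}\bS(\vt,\bX):\bX+\kappa(\vt)|\nabla\lambda|^2+\vr\fg(\lambda),
\]
and $\cE=\int_Q\sE$, $\cD=\int_Q\sD$. The \emph{essential set} is $\{\frac14\le\vr,\vt\le4\}$, and the \emph{residual set} is its complement. By \cite[Proposition 3.2 and Lemma 5.1]{FN},
\begin{equation}\label{coer}
\sE\gtrsim\vr|\vw|^2+\begin{cases}|\vr-r|^2+|\vt-\Theta|^2&\text{on the essential set},\\1+\vr e+|\vr s|&\text{on the residual set}.\end{cases}
\end{equation}
Consequently,
\begin{equation}\label{coer2}
|\vt-\Theta|^2+\kappa^{-1}|\kappa-\tilde\kappa|^2\les\sE,\qquad|\vr-r|+|\vr\vw|\les\sE^{1/2}+\sE.
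\end{equation}

We first need a rough bound. Let $\cE_1$ be the same functional as $\cE$, with $(r,\Theta,\vV)$ replaced by $(1,1,0)$. Subtract \eqref{Pc}, integrated over $Q$, from \eqref{Pd}. By Korn's inequality,
\[
\int_Q\Sigma\gtrsim\|\nabla\vu\|_{L^2}^2,\qquad\text{while}\qquad\|\bS\|_{L^1}\les(1+\cE_1)^{1/2}\|\nabla\vu\|_{L^2}.
\]
Hence $\cE_1(t)\le(\cE_1(0)+Ct)e^{Ct}$, and $\cE_1(0)$ is small if $n_*$ is large. It follows that, for a.a.\ $t<\tau$, we have $\cE\les1$ and the essential set has measure at least $|Q|/2$. In particular, $\|\vr-r\|_{L^{5/3}}\les\cE^{1/2}$.

Now put
\[
\fe=\sE+\sD+|\vw|^2+|\nabla\vw|^2+|\bX|^2+(1+\vr)\lambda^2+|\vr s-\vr\tilde s||\vw|.
\]
We claim that
\begin{equation}\label{frake}
\int_Q\fe\les\cE+\cD.
\end{equation}
Since $\mu(\vt)\gtrsim\vt$, the function $\sD$ controls the square of the trace-free symmetric part of $\bX$. Also $\nabla\vw=\bX+(e^\lambda-1)\nabla\vU$. So Korn's inequality in $W_0^{1,2}$ bounds $\vw$, $\nabla\vw$ and $\bX$. Poincar\'e's inequality and the bound on the measure of the essential set give $\|\lambda\|_{W^{1,2}}^2\les\cE+\cD$. On the residual set, $|\vr s-\vr\tilde s|\les\sE^{5/6}+\vr|\lambda|$ by \eqref{thermo}. The remaining terms are then bounded by using $W^{1,2}\subset L^6$ and $\|\vr\|_{L^{3/2}}\les1$. This proves \eqref{frake}.

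We next derive the relative energy identity, following \cite{FN12} but keeping the measure $\Xi$. Add to \eqref{Pd} the equation \eqref{Pb} tested with $-\vV$, the equation \eqref{Pa} tested with $\frac12|\vV|^2-\tilde g$, and the equation \eqref{Pc} tested with $-\Theta$. These $C^1$ test functions are admissible by approximation. Using $\dd\tilde g=-\tilde s\,\dd\Theta+\dd\tilde p/r$ and \eqref{Rb}, we get
\begin{align*}
\frac{\dd\cE}{\dd t}+\int_{\overline Q}\Theta\,\dd\Xi
={}&\int_Q\big[\cR_1-\vr\vw\otimes\vw:\nabla\vU-(\vr s-\vr\tilde s)\vw\cdot\nabla\Theta+\Pi_0\big]\\
&+\int_Q\big[\bS:\nabla\vU+\tilde\bS:\nabla\vw+\kappa\nabla\log\vt\cdot\nabla\Theta-\Theta\Sigma+\vr H(1-e^{-\lambda})\big],
\end{align*}
where
\[
\cR_1=-\frac{\vr-r}r\,\vw\cdot\Div\tilde\bS,\qquad\Pi_0=-(p-\tilde p)\Div\vU-(\vr s-\vr\tilde s)D_t\Theta-\frac{\vr-r}rD_t\tilde p.
\]
By \eqref{thermo} and \eqref{Ra}, the linearization of $\Pi_0$ in the variables $(\vr-r,\lambda)$ is $-\lambda r\Theta D_t\tilde s$. Thus $\Pi=\Pi_0+\lambda r\Theta D_t\tilde s$ satisfies $|\Pi|\les\sE+|\lambda|1_{\rm res}$.

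Insert \eqref{Rc} into $\Pi_0=\Pi-\lambda r\Theta D_t\tilde s$, integrate the conduction term by parts, and use the algebraic identities
\begin{align*}
\bS:\nabla\vU+\tilde\bS:\nabla\vw-e^{-\lambda}\bS:\nabla\vu-\lambda\tilde\bS:\nabla\vU
&=-e^{-\lambda}\bS(\vt,\bX):\bX+\fg(-\lambda)\tilde\bS:\nabla\vU\\
&\quad-(\bS(\vt,\bX)-\bS(\Theta,\bX)):\nabla\vU,\\
\kappa\nabla\log\vt\cdot\nabla\Theta-\Theta\kappa|\nabla\log\vt|^2+\tilde\kappa\nabla\Theta\cdot\nabla\lambda
&=-\Theta\kappa|\nabla\lambda|^2-(\kappa-\tilde\kappa)\nabla\Theta\cdot\nabla\lambda,\\
\vr H(1-e^{-\lambda})-\lambda r\bar H&=-\vr H\fg(\lambda)+\lambda\big((\vr-r)H+rh\big).
\end{align*}
Since $H\ge\bar H/2$, we obtain, for some $c>0$ and a.a.\ $t$,
\begin{equation}\label{REI}
\cE(t)+c\int_0^t\cD+c\,\Xi([0,t)\times\overline Q)\le\cE(0)+\int_0^t\!\!\int_Q(\cR_1+\cR_2+\cR_3),
\end{equation}
where $\cR_3=\lambda((\vr-r)H+rh)$ and
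\begin{align*}
\cR_2={}&\Pi-\vr\vw\otimes\vw:\nabla\vU-(\vr s-\vr\tilde s)\vw\cdot\nabla\Theta-(\kappa-\tilde\kappa)\nabla\Theta\cdot\nabla\lambda\\
&+\fg(-\lambda)\tilde\bS:\nabla\vU-(\bS(\vt,\bX)-\bS(\Theta,\bX)):\nabla\vU.
\end{align*}
From \eqref{high} and \eqref{coer}--\eqref{frake},
\[
\int_Q|\cR_2|\les\cE^{1/2}(\cE+\cD)^{1/2}+\ell(\cE+\cD).
\]
Writing $rh=(r-1)h+h$ and using \eqref{low} and \eqref{osc}, we also have
\[
\Big|\int_Q\cR_3\Big|\les(\cE+\cD)^{1/2}(\cE^{1/2}+L^K).
\]

Define the continuous nondecreasing function $\cN\ge L^K$ by
\[
\cN(t)^2=L^{2K}+\int_0^t\Big(\int_Q(|\cR_1|+|\cR_2|)+\Big|\int_Q\cR_3\Big|\Big).
\]
Since $\cE(0)\les L^{2K}$, we have shown that, with $\cN=\cN(t)$,
\begin{gather}
\esssup_{(0,t)}\cE+\int_0^t\!\!\int_Q\fe+\Xi([0,t)\times\overline Q)\les\cN^2,\label{N1}\\
\cN^2\les L^K\cN+\ell\cN^2+\int_0^t\!\!\int_Q|\cR_1|.\label{N2}
\end{gather}
Only $\cR_1$ contains a large coefficient. To estimate it we linearize the equations.

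\subsection{Linearization}

We use the variables $\vZ=(\sigma,\vm,\sT)$, where
\[
\sigma=\vr-1,\qquad\vm=\vr\vv,\qquad\sT=\frac{\vr s-\vr\bar s+\bar p_\vt\sigma}{\bar s_\vt}.
\]
Near $(1,\bt)$, the function $\sT$ agrees with $\vt-\bt$ up to quadratic terms. Define
\[
\cP\vZ=\begin{pmatrix}\partial_t\sigma+\Div\vm\\
\partial_t\vm+\nabla(\bar p_\vr\sigma+\bar p_\vt\sT)-\Div\bS(\bt,\nabla\vm)\\
\bar s_\vt\partial_t\sT+\bar p_\vt\Div\vm-(\bar\kappa/\bt)\Delta\sT+a_1\sigma+a_2\sT\end{pmatrix},\qquad
\mathbf f_\vz=\begin{pmatrix}-\Div\vz\\\Div\bS(\bt,\nabla\vz)\\-\bar p_\vt\Div\vz\end{pmatrix},
\]
with $a_1=-\frac{\dd}{\dd t}\bar p_\vt$ and $a_2=\frac{\dd}{\dd t}\bar s_\vt+\bar H/\bt^2$.

Put $\bar\lambda=\log(\vt/\bt)$, and let $\mathsf K$ be a primitive of $\kappa(\vt)/\vt$. We have $\vu=\vm+\vz-\sigma\vv$ and $\frac{\dd}{\dd t}\bar s=\bar H/\bt$, as well as
\[
\frac{\vr H}\vt-\frac{\vr\bar H}\bt=\frac{\bar H}\bt\vr(e^{-\bar\lambda}-1)+\frac h\bt\Big[\sigma+1-\bar\lambda+\big(\vr\fg(\bar\lambda)-\sigma\bar\lambda\big)\Big].
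\]
Hence \eqref{Pa}--\eqref{Pc} become
\begin{equation}\label{lin}
\cP\vZ=\mathbf f_\vz+\partial^{\le2}\mathcal Q+\Big(0,0,\ \Xi+\frac h\bt\Big[\sigma+1-\bar\lambda+\big(\vr\fg(\bar\lambda)-\sigma\bar\lambda\big)\Big]\Big).
\end{equation}
Up to bounded factors depending on time, the components of $\mathcal Q$ are
\begin{gather}
\sigma\vz,\quad\sigma\vv,\quad\vr\vv\otimes\vu,\quad\vr\vu\cdot\nabla\vz,\quad\bS(\vt,\nabla\vu)-\bS(\bt,\nabla\vu),\quad(\vr s-\vr\bar s)\vu,\quad\Sigma,\label{Q1}\\
p-\bar p-\bar p_\vr\sigma-\bar p_\vt\sT,\qquad\mathsf K(\vt)-\mathsf K(\bt)-\frac{\bar\kappa}\bt\sT,\qquad\vr(e^{-\bar\lambda}-1)+\frac\sT\bt.\label{Q2}
\end{gather}
The corresponding quantities $\tilde\vZ,\tilde{\mathcal Q}$ of the reference flow satisfy \eqref{lin} with $h=0$ and $\Xi=0$.

\begin{lemma}\label{lem:quad}
We have $|\tilde{\mathcal Q}|\les\fa^2$ and $|\mathcal Q-\tilde{\mathcal Q}|\les\fe+\fa\,\fe^{1/2}$. The same bounds hold for $\vr\fg(\bar\lambda)-\sigma\bar\lambda$ and for $p-\bar p-\bar p_\vr\sigma-\bt\bar p_\vt\bar\lambda$. Consequently,
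\begin{equation}\label{diff}
\cP(\vZ-\tilde\vZ)=(0,0,\sigma h/\bt)+\partial^{\le2}M,\qquad\int_{[0,t)\times Q}\omega\,\dd|M|\les\cN^2+\cN\|\omega\fa\|_{L^2_tL^2}
\end{equation}
for every continuous weight $0\le\omega(x)\le1$.
\end{lemma}

\begin{proof}
The functions in \eqref{Q2}, and the two additional ones, vanish to second order at $(\vr,\vt)=(1,\bt)$. Taylor's formula gives the bounds on the essential set. On the residual set these functions are
\[
O\big(1+\vr+\vr e+|\vr s|+(1+\vr)|\lambda|+\vr\fg(\lambda)\big)=O(\fe).
\]

For the first five terms of \eqref{Q1}, substitute $\vu=\vU+\vw$ and $\vv=\vV+\vw$. Then use \eqref{coer}, \eqref{coer2} and the Lipschitz continuity of $\mu$ and $\eta$. For the entropy flux, the difference equals
\[
(\vr s-\vr\tilde s)\vw+(\tilde s-\bar s)\vr\vw+\big[(\vr s-\vr\bar s)-r(\tilde s-\bar s)\big]\vU.
\]
The first term is at most $\fe$, and the others are $O(\fa(\sE^{1/2}+\sE))$. Finally,
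\[
\Sigma=\Theta^{-1}\Big[e^{-\lambda}\bS(\vt,\bX):\bX+2\bS(\vt,\bX):\nabla\vU+e^\lambda\bS(\vt,\nabla\vU):\nabla\vU\Big]+\kappa|\nabla\lambda+\nabla\log\Theta|^2.
\]
By the Cauchy--Schwarz inequality, both cross terms are $O(\fa\,\sD^{1/2}(1+\sE^{1/2}))$. The terms containing neither $\bX$ nor $\nabla\lambda$ differ from $\tilde\Sigma$ by $O(\fa^2(\sE^{1/2}+\sE))$. As $\fa\les1$, the pointwise bounds follow.

To obtain \eqref{diff}, use \eqref{N1} for $\mathcal Q-\tilde{\mathcal Q}$ and for $\Xi$. The term $h(\vr\fg(\bar\lambda)-\sigma\bar\lambda)$ is $O(1_{B_{2\ell}}(\fe+\fa^2))$, and $\|\fa\|_{L^2_tL^2(B_{2\ell})}\les L^K\le\cN$. By \eqref{osc}, $h(1-\bar\lambda)$ has the form $\partial^{\le2}M$ with total mass
\[
\les b^2+b\|\bar\lambda\|_{L^1_tW^{1,1}(B_{2\ell})}\les\cN^2.\qedhere
\]
\end{proof}

From now on, $f_\delta$ denotes the standard spatial mollification of $f$ at scale $\delta$.

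\begin{lemma}\label{lem:lin}
Let $\omega=\exp(-(|x|-R_*)_+/\ell)$ with $0\le R_*\le R/2$, and let $\delta\le\ell$ and $t\le\tau$. Suppose that $\vZ=(\sigma,\vm,\sT)$ is any solution of
\[
\cP\vZ=\mathbf f+(0,\Div G_2,\Div G_3)+\partial^{\le2}M\quad\text{in }[0,t)\times B_{2R},
\]
with initial value $\vZ_0$ and $\|\vZ\|_{L^\infty_tL^1(B_{2R})}\les1$. Then
\begin{multline*}
\|\omega\vZ_\delta\|_{L^\infty_tL^2(B_R)}+\|\omega\nabla\vm_\delta\|_{L^2_tL^2(B_R)}\\
\les\|\omega(\vZ_0)_\delta\|_{L^2}+\|\omega\mathbf f_\delta\|_{L^1_tL^2}+\|\omega G\|_{L^2_tL^2}+\delta^{-4}\Big(\int\omega\,\dd|M|+e^{-R/2\ell}\Big).
\end{multline*}
On the right, the mollified terms are measured on $B_{3R/2}$ and the others on $B_{2R}$.
\end{lemma}

\begin{proof}
Mollify, and multiply by a cut-off in $C_c^\infty(B_{3R/2})$ that equals one on $B_R$. The commutators are supported where $\omega\le e^{-R/2\ell}$, and give the last term. Since $\omega$ changes by a bounded factor over distances $\delta$, we have
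\[
\|\omega(\partial^{\le2}M)_\delta\|_{L^2}\les\delta^{-7/2}\int\omega\,\dd|M|,
\]
as an inequality between measures in time.

Now test with $\omega^2(\bar p_\vr\sigma,\vm,\sT)_\delta$, cut off in the same way. The first-order terms are symmetric. The second-order terms are coercive, because $\Div\bS(\bt,\nabla\vm)=\bar\mu\Delta\vm+(\bar\mu/3+\bar\eta)\nabla\Div\vm$. As $|\nabla\omega|\le\omega/\ell$, the errors are $O(\ell^{-2}\|\omega\vZ_\delta\|_{L^2}^2)$. Gronwall's lemma on an interval of length at most $2\ell^2$ completes the proof.
\end{proof}

\subsection{Closing the estimate}

\begin{proposition}\label{prop:flat}
For large $n$ we have $\cN(\tau)\le\hat b:=b^{1-2\iota}$.
\end{proposition}

\begin{proof}
Take $R_*=\ell^{1/(2A+2)}$ and $\delta=\ell^{2A}$. Outside $B_{R_*}$ we have $|\Div\tilde\bS|\les\ell^{-1/2}$. Since $\|\vr-r\|_{L^\infty_tL^{5/3}}\les\cN$ and $\|\vw\|_{L^1_tL^{5/2}}\les\ell\cN$,
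\begin{equation}\label{R1}
\int_0^t\!\!\int_Q|\cR_1|\les\ell^{1/2}\cN^2+L^{-A-1}\cN\|\vw\|_{L^1_tL^{5/2}(B_{R_*})}.
\end{equation}

Apply Lemma \ref{lem:lin} to \eqref{diff}. The initial value is $O(L^K)$, and $\|\omega\fa\|_{L^2_tL^2}\les R_*^K$ by \eqref{low}. In the source $\sigma h$ we split
\[
\sigma=(\vr-r)1_{\rm ess}+(r-1)+(\vr-r)1_{\rm res}.
\]
The first two parts contribute $O(\ell^{A-6}\cN+L^K)$ in $L^1_tL^2$. The third has mass $O(\cN^2)$, and we include it in $M$. By Sobolev's inequality for $\omega(\vm-\tilde\vm)_\delta$,
\[
\|(\vm-\tilde\vm)_\delta\|_{L^1_tL^{5/2}(B_{R_*})}\les L^K+\ell^{A-6}\cN+\delta^{-4}\cN(\cN+R_*^K).
\]
Now $\vw=\vm-\tilde\vm-(\sigma\vv-\tilde\sigma\vV)$, and the last bracket is a component of $\mathcal Q-\tilde{\mathcal Q}$. So $\vw_\delta$ obeys the same bound. Interpolation between $L^2$ and $L^6$ gives
\begin{equation}\label{moll}
\|\vw-\vw_\delta\|_{L^{5/2}}\les\delta^{7/10}\|\vw\|_{W^{1,2}}.
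\end{equation}

Our choice of $\iota$, $A$ and $K$ ensures that
\[
L^{-A-1}\ell^{A-6}\le\ell,\qquad L^{-A-1}\delta^{7/10}\le\ell,\qquad L^{-A-1}\delta^{-4}\le\ell^{-10A},\qquad\ell^{-10A}R_*^K\le\ell.
\]
Hence \eqref{N2} and \eqref{R1} yield, for large $n$,
\[
\cN(t)\les\ell^{-10A}\big(L^K+\cN(t)^2\big),\qquad0\le t\le\tau.
\]
The function $\cN$ is continuous, $\cN(0)=L^K$, and $\ell^{-20A}L^K\to0$. Therefore $\cN(\tau)\les\ell^{-10A}L^K\le\ell\hat b$.
\end{proof}

We can now forget the reference flow. Combining Proposition \ref{prop:flat} with \eqref{low}, \eqref{N1} and Lemma \ref{lem:quad} gives the following.

\begin{corollary}\label{cor:flat}
With $\omega=e^{-|x|/\ell}$,
\begin{equation}\label{flat1}
\cP\vZ=\mathbf f_\vz+(0,0,\sigma h/\bt)+\partial^{\le2}M,\qquad\int_{[0,\tau)\times Q}\omega\,\dd|M|\les\hat b^2.
\end{equation}
Moreover, on $(0,\tau)\times B_{3\ell}$,
\begin{gather}
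\|\sigma\|_{L^\infty_tL^{5/3}}+\|\vr\vv\|_{L^\infty_tL^1}+\|(\vu,\bar\lambda)\|_{L^2_tW^{1,2}}\les\hat b,\label{flat2}\\
\|\mathcal Q\|_{L^1_tL^1}+\|p-\bar p-\bar p_\vr\sigma-\bt\bar p_\vt\bar\lambda\|_{L^1_tL^1}\les\hat b^2.\label{flat3}
\end{gather}
\end{corollary}

\section{Derivation of the recursion}\label{sec:rec}

\subsection{Transport of the density pattern}

Put
\[
\bar\nu=\frac43\bar\mu+\bar\eta,\qquad\mathsf d(t)=\exp\Big(-\int_0^t\bar p_\vr/\bar\nu\Big)=1+O(t).
\]
The next lemma says that the $n$-th pattern is shifted by $y$ and damped by the factor $\mathsf d$. Its proof is a quantitative form of the effective viscous flux identity of Lions \cite{Li}. We will use repeatedly that $k^{-1}\le b$ and $k\hat b\le b^{-3\iota}$.

\begin{lemma}\label{lem:read}
For all $t\in[0,\tau]$ and all real $f\in C^2(\overline Q)$,
\[
\Big|\int\sigma(t)\chi_n\sin(kx_1+\phi_n)f-\frac b2\mathsf d(t)\int\chi_n^2\sin(ky(t)+\phi_n)f\Big|\les b^{11/10}\|f\|_{C^2}.
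\]
\end{lemma}

\begin{proof}
Let $\|f\|_{C^2}=1$ and $\delta=b^{1/5}$. For $t'\in[0,t]$ put
\[
\psi(t',x)=\psi_0(t',x)e^{ikx_1},\qquad\psi_0=\chi_nf\exp\big(i\phi_n+ik(y_\delta(t)-y_\delta(t'))\big).
\]
By \eqref{flat2}, $|\nabla^jy_\delta|\les\hat b\delta^{-3/2-j}$ on $B_{2\ell}$. Hence $|\nabla^j\psi_0|\les\delta^{-3j}$ for $j\le2$.

The continuity equation shows that $I(t')=\int\sigma\psi$ satisfies
\[
\frac{\dd I}{\dd t'}=\int\sigma\Big[ik\big(u_1-(u_1)_\delta\big)\psi+e^{ikx_1}\vu\cdot\nabla\psi_0\Big]-\int\psi\Div\vu.
\]
By \eqref{flat2} and the local form of \eqref{moll}, the first integral has $L^1_t$ norm
\[
\les k\hat b^2\delta^{7/10}+\hat b^2\delta^{-3}\les b^{11/10}.
\]

For the second integral, test \eqref{Pb} with $\nabla\Psi$, where $\Psi=-\psi/(\bar\nu k^2)$. We have
\[
|\nabla\Psi|\les k^{-1},\qquad|\nabla^2\Psi|\les1,\qquad|\bar\nu\Delta\Psi-\psi|\les\delta^{-3}k^{-1},
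\]
and $|\partial_{t'}\nabla\Psi|\les k^{-1}+\delta^{-2}\|\vu(t')\|_{L^2(B_{3\ell})}$. Moreover,
\[
\int\bS(\bt,\nabla\vu):\nabla^2\Psi=\bar\nu\int\Div\vu\,\Delta\Psi,\qquad\int\bar\lambda\Delta\Psi=-\int\nabla\bar\lambda\cdot\nabla\Psi.
\]
By \eqref{flat2} and \eqref{flat3}, every term other than $\bar\nu\Div\vu\,\Delta\Psi$ and $\bar p_\vr\sigma\Delta\Psi$ contributes $O(\delta^{-3}\hat b^2)$. Thus
\[
\int_0^{t'}\!\!\int\psi\Div\vu=\int_0^{t'}\frac{\bar p_\vr}{\bar\nu}I+O(\delta^{-3}\hat b^2).
\]
It follows that $I(t')=I(0)-\int_0^{t'}(\bar p_\vr/\bar\nu)I+O(b^{11/10})$ for all $t'\le t$. Hence $I(t)=\mathsf d(t)I(0)+O(b^{11/10})$.

On the support of $\chi_n$ we have $\sigma(0)=b\chi_n\cos(kx_1)$. One integration by parts in the term containing $e^{2ikx_1}$ gives
\[
I(0)=\frac b2\int\chi_n^2f\,e^{i(\phi_n+ky_\delta(t))}+O(b\delta^{-3}k^{-1}).
\]
Replacing $y_\delta$ by $y$ costs $O(bk\hat b\delta)=O(b^{11/10})$. The lemma follows by taking imaginary parts.
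\end{proof}

\subsection{The thermal response}

Define the effective heat source
\[
q=\sum_{m\ge n}q_m,\qquad q_m=\tfrac12b_mh_m\mathsf d(t)\hat\chi_m\chi_m^2\sin(k_my+\phi_m).
\]
Lemma \ref{lem:read}, applied at every stage $m\ge n$, shows that
\begin{equation}\label{qeff}
\Big|\int(\sigma h-q)(t)f\Big|\les b^{11/10}\|f\|_{C^2},\qquad0\le t\le\tau.
\end{equation}
By \eqref{hn},
\begin{equation}\label{qint}
\iint q_m=\frac{g_m}{k_m}\big(Y_m+O(\ell_m^2)\big),\qquad\iint|q_m|\le\frac{g_m}{k_m},\qquad\|q\|_{L^1_tL^2}\les\Lambda:=n^{34}k^{-1}\ell^{-3/2}.
\end{equation}

A superscript $0$ on a coefficient denotes its value at $t=0$. Let $\vz^0=c_Fx_1^N\beta(t)\ve_1$, and let $\vZ^0=(\sigma^0,\vm^0,\sT^0)$ solve in $\R^3$, with zero initial values and $\vu^0=\vm^0+\vz^0$,
\begin{equation}\label{model}
s_\vt^0\partial_t\sT^0-\kappa^0\Delta\sT^0=q,\qquad\partial_t\vm^0+p_\vt^0\nabla\sT^0=\Div\bS(1,\nabla\vu^0),\qquad\partial_t\sigma^0=-\Div\vu^0.
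\end{equation}
The field $\vu^0$ is a gradient, so the Lam\'e operator acts on it as $\nu^0\Delta$. The solution is therefore explicit. Its displacement $y^0=\int_0^tu_1^0$ equals
\begin{equation}\label{y0}
y^0=\zeta+\Gamma*q,\qquad\zeta(t,x)=c_F\int_0^t\mathsf H(t-t',x_1)\beta(t')\,\dd t'.
\end{equation}
Here $\mathsf H(t,x_1)=e^{t\nu^0\partial_1^2}x_1^N$ is a polynomial with nonnegative coefficients, and the convolution is in space and time. With the heat kernel $\mathsf G(t,x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$,
\[
\Gamma(t,x)=-\frac{p_\vt^0}{s_\vt^0}\int_0^t\!\!\int_0^{t'}\partial_1\mathsf G\Big(\nu^0(t'-t'')+\frac{\kappa^0}{s_\vt^0}t'',\,x\Big)\,\dd t''\,\dd t',\qquad t>0.
\]
This kernel is smooth for $x\ne0$ and positive for $x_1>0$. It satisfies
\begin{equation}\label{Gamma}
\Gamma(\ell^2t,\ell x)=\Gamma(t,x),\qquad\int|\Gamma(t,x)|\,\dd x\les t^{3/2}.
\end{equation}

\begin{lemma}\label{lem:model}
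We have $k\|y-y^0\|_{L^\infty_tL^2(B_{2\ell})}\les n^{34}\ell^{5/2}$.
\end{lemma}

\begin{proof}
Let $\omega=e^{-|x|/\ell}$. By \eqref{path}, $\|\omega\nabla\vz^0\|_{L^2_tL^2}\les n\ell^{N+5/2}\le\ell\Lambda$. The weighted energy estimates for the equations \eqref{model}, taken in turn, give
\[
\|\omega\sT^0\|_{L^\infty_tL^2}+\|\omega\nabla\sT^0\|_{L^2_tL^2}\les\Lambda,\qquad\|\omega\nabla\vu^0\|_{L^2_tL^2}\les\ell\Lambda,\qquad\|\omega\sigma^0\|_{L^\infty_tL^2}\les\ell^2\Lambda.
\]
The coefficients of $\cP$ differ from their initial values by $O(\ell^2)$, and $\vz=\vz^0$ in $B_{2R}$. In that ball, therefore,
\[
\cP\vZ^0=\mathbf f_\vz+(0,0,q/\bt)+(0,\Div G_2,\Div G_3+f_3),
\]
where
\begin{gather*}
|G_2|\les|\sigma^0|+\ell^2(|\sT^0|+|\nabla\vu^0|),\qquad|G_3|\les\ell^2|\nabla\sT^0|,\\
|f_3|\les\ell^2|q|+|\nabla\vu^0|+|\sigma^0|+|\sT^0|.
\end{gather*}
Thus $\|\omega G\|_{L^2_tL^2}+\|\omega f_3\|_{L^1_tL^2}\les\ell^2\Lambda$.

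Subtract this from \eqref{flat1} and apply Lemma \ref{lem:lin} with $R_*=0$ and $\delta=b^{1/100}$. By \eqref{qeff}, the function $(\sigma h-q)_\delta$ is $O(\delta^{-5}b^{11/10})=O(b^{21/20})$. By \eqref{osc} and $\sT(0)=O(\sigma(0)^2)$, the initial value contributes $O(\delta^{-1}b^2)$. Hence
\[
\|(\vm-\vm^0)_\delta\|_{L^\infty_tL^2(B_{2\ell})}\les\ell^2\Lambda+b^{21/20}.
\]
We have $\vu-\vu^0=\vm-\vm^0-\sigma\vv$. The term $(\sigma\vv)_\delta$ is estimated by \eqref{flat3}. The mollification is removed by means of \eqref{flat2} and the bound on $\nabla\vu^0$. This gives
\[
\|\vu-\vu^0\|_{L^1_tL^2(B_{2\ell})}\les\ell^4\Lambda+b^{21/20}+\delta^{-2}\hat b^2+\delta\hat b.
\]
The last three terms are $O(b^{1.008})$. Since $0.008K\ge A+3$, they are $O(\ell^3k^{-1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
By Lemma \ref{lem:model}, the average of $k|y-y^0|$ over $\mathcal C_n$, with the weight $\hat\chi_n\chi_n^2$, is $O(n^{64}\ell)$. It remains to evaluate $ky^0(t,x)$ for $(t,x)\in\mathcal C_n$, using \eqref{y0}.

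By \eqref{path} we have $|\nabla\zeta|\les n\ell^{N+2}$ and $|\partial_t\zeta|\les n\ell^{N+1}$ on $(0,\tau)\times B_{2\ell}$. As $k=\ell^{-N-3}$, it follows that
\[
k\zeta(t,x)=k\zeta(\ell^2,\ell\ve_1)+O(n\ep_n).
\]
Scaling and integration by parts give $k\zeta(\ell^2,\ell\ve_1)=\zeta_n$, with $\mathsf f(t)=\int_0^{1-t}\mathsf H(t',1)\,\dd t'$.

The effect of stage $n$ on itself is small. Indeed, by \eqref{Gamma} and \eqref{hn},
\[
k|\Gamma*q_n|\les kb_nh_n(\ep_n^4\ell^2)^{5/2}\les n^4\ep_n^3.
\]

Finally, let $(t',x')\in\mathcal C_{n+j}$ with $j\ge1$. By \eqref{Gamma},
\[
\Gamma(t-t',x-x')=\Gamma_j+O(\ep_n),\qquad\Gamma_j:=\Gamma\big(1-4^{-j},(1-2^{-j})\ve_1\big).
\]
The points defining $\Gamma_j$ lie in a compact subset of $\{t>0,\ x_1>0\}$, so the $\Gamma_j$ lie between two positive constants. Since $k/k_{n+j}=2^{-j(K+A)}$, we deduce from \eqref{qint} that
\[
ky^0=\zeta_n+\sum_{j\ge1}c_jg_{n+j}Y_{n+j}+O(n^{-16})\qquad\text{on }\mathcal C_n.
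\]
Inserting this into the definition of $Y_n$ proves \eqref{rec}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Absence of pathwise solutions}

We prove Theorem \ref{thm:main} with $g_n=n^4$, $\phi_n=0$ and $c_F>0$. Martingale solutions exist by \cite[Theorem 2.1]{BF}. Fix any one of them, and put
\[
T_n=2\ell_n^2,\qquad\Phi_n=\zeta_n+\sum_{j\ge1}c_j(n+j)^4Y_{n+j}=\xi_n+\Psi_n.
\]
Here $\xi_n$ is the part of the Wiener integral $\zeta_n$ taken over $(T_{n+1},\ell_n^2)$. It is a centred Gaussian variable whose variance is positive and independent of $n$. The variable $Y_n$ is $\mf_{3\ell_n^2/2}$-measurable, and so $\Psi_n$ is $\mf_{T_{n+1}}$-measurable. By Proposition \ref{prop:rec}, the events
\[
\mathcal A_n=\{|Y_m-\sin\Phi_m|\le m^{-15}\text{ for all }m\ge n\}
\]
satisfy $\pr(\mathcal A_n)\to1$. Below, constants in $\les$ are deterministic.

The law of $\xi_n$ modulo $2\pi$ has a bounded density. Hence the law of $\cos(\xi_n+\theta_1)$ has a density $\les(1-x^2)^{-1/2}$, and gives mass $\les\sqrt\delta$ to any set of Lebesgue measure $\delta$. Therefore
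\begin{equation}\label{anti}
\pr\big(\operatorname{dist}(\theta_0+\theta_2\cos(\xi_n+\theta_1),2\pi\mathbb Z)\le\delta\big)\les\sqrt\delta
\end{equation}
for $0<\delta<1$, uniformly in $\theta_0,\theta_1\in\R$ and $|\theta_2|\ge1$.

\emph{Step 1: resampling the early noise.} Let $\mathfrak W_J$ be generated by $\mf_0$ and the increments of $W$ after time $T_J$. Extend the probability space so that it carries a copy $(\beta',\vu')$ of $(\beta,\vu)$, conditionally independent of it given $\mathfrak W_J$. Primes denote the quantities computed from the copy. Then $\xi_m'=\xi_m$ for $m<J$.

Let $t\ge T_J$. The increments of $W$ after $t$ are independent of $\mf_t$. So the conditional law of an $\mf_t$-measurable variable given $\mathfrak W_J$ depends only on $\mf_0$ and on the increments over $[T_J,t]$. Consequently,
\begin{equation}\label{indep}
\text{the pair $(\beta,\vu)|_{[0,t]}$, $(\beta',\vu')|_{[0,t]}$ is independent of the increments of $W$ after $t$.}
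\end{equation}

For $m<J$ put
\[
\Delta_m=\Phi_m-\Phi_m'=\Psi_m-\Psi_m',\qquad\mathcal B_m=\{|\sin(\Delta_m/2)|\le m^{-3}\}.
\]
The variables $\Psi_{J-1}$ and $\Psi_{J-1}'$ are conditionally independent given $\mf_0$. The part of $\zeta_{J-1}$ taken over $(3\ell_J^2/2,T_J)$ is Gaussian with a fixed positive variance, and is independent of $\mf_0$ and the rest of $\Psi_{J-1}$ jointly. Hence
\begin{equation}\label{base}
\pr(\mathcal B_{J-1})\les J^{-3}.
\end{equation}

\emph{Step 2: the difference persists.} Let $n$ be large and $n\le m\le J-1$. On $\mathcal A_n\cap\mathcal A_n'$,
\begin{equation}\label{YY}
Y_m-Y_m'=2\sin\frac{\Delta_m}2\,\cos\Big(\xi_m+\frac{\Psi_m+\Psi_m'}2\Big)+O(m^{-15}).
\end{equation}
For $n\le m\le J-2$ we use this at the index $m+1$ and obtain, on the same event,
\[
\Delta_m=\theta_0+\theta_2\cos(\xi_{m+1}+\theta_1)+O(m^{-11}),
\]
where
\begin{gather*}
\theta_0=\zeta_m-\zeta_m'+\sum_{j\ge2}c_j(m+j)^4(Y_{m+j}-Y_{m+j}'),\\
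\theta_1=\frac{\Psi_{m+1}+\Psi_{m+1}'}2,\qquad\theta_2=2c_1(m+1)^4\sin\frac{\Delta_{m+1}}2.
\end{gather*}
The difference $\zeta_m-\zeta_m'$ involves only the increments before $T_J$. So $\theta_0,\theta_1,\theta_2$ depend only on the two copies up to time $T_{m+2}$. By \eqref{indep} they are jointly independent of $\xi_{m+1}$. Outside $\mathcal B_{m+1}$ we have $|\theta_2|\ge2c_1(m+1)\ge1$. Thus \eqref{anti} gives
\[
\pr\big((\mathcal B_m\setminus\mathcal B_{m+1})\cap\mathcal A_n\cap\mathcal A_n'\big)\les m^{-3/2}.
\]
Summing over $m$ and using \eqref{base}, we find $\pr(\mathcal B_n)\les n^{-1/2}+\pr(\mathcal A_n^c)$.

In \eqref{YY} with $m=n$, the cosine has modulus at most $1/n$ with probability $O(1/n)$. Therefore
\begin{equation}\label{sep}
\pr\big(|Y_n-Y_n'|<n^{-5}\big)\les n^{-1/2}+\pr(\mathcal A_n^c),\qquad\text{uniformly in }J\ge n+2.
\end{equation}

\emph{Step 3: conclusion.} As $J\to\infty$, the $\sigma$-fields $\mathfrak W_J$ increase to $\mathfrak W$. By martingale convergence, the conditional law of $Y_n$ given $\mathfrak W_J$ converges weakly, almost surely, to its conditional law given $\mathfrak W$. The event in \eqref{sep} is defined by an open condition. Hence \eqref{sep} also holds when $(\vr',\vt',\vu')$ is a copy of the solution that is conditionally independent of it given $\mathfrak W$.

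For this copy, $\pr(Y_n=Y_n')\to0$. If $\vu=\vu'$ on some interval $(0,t)$, then $Y_n=Y_n'$ for all large $n$. By Fatou's lemma,
\begin{equation}\label{final}
\pr\big(\vu=\vu'\text{ a.e. in }(0,t)\times Q\text{ for some }t>0\big)=0.
\end{equation}

The argument for \eqref{indep} shows that $W$ remains a Wiener process in the filtration obtained by adjoining the past of the copy. The copy has the same joint law with $W$ as the original, and so it is a martingale solution. This is the Yamada--Watanabe coupling, and \eqref{final} proves (ii).

Finally, let $\mathcal A$ be the event in (i). By conditional independence, $\mathbb E[\pr(\mathcal A\,|\,\mathfrak W)^2]$ is at most the probability in \eqref{final}. Hence $\pr(\mathcal A)=0$. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Deterministic non-uniqueness}

We use two facts from \cite[Chapter 3]{FN}. First, for continuous data $\vr_0>0$ and $H\ge0$ there is a weak solution whose density is a renormalized solution of \eqref{NSFa} (Theorem 3.1 there). Second, such solutions are weakly sequentially stable, by the compactness argument of Section 3.7 there. That is, if the initial data are fixed and the sources converge uniformly, then a subsequence converges to a weak solution with the limit source, and the velocities converge weakly in $L^2_tW^{1,2}_0$.

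Let $\vF=0$, so that $\zeta_n=0$. Take $K$ so large that $\sum_{j\ge2}c_j\le c_1/100$. Put $g=\pi/(2c_1)$, and choose $n_*$ with $n_*^4\ge g$. Let $H$ be the source \eqref{data} with $g_n=g$ and $\phi_n=0$ for all $n$.

Let $H^{J,\pm}$ be obtained from $H$ by setting $\phi_J=\pm\pi/2$ and $g_n=0$ for $n>J$. Then $H^{J,\pm}\to H$ uniformly as $J\to\infty$. Choose a renormalized weak solution for each $H^{J,\pm}$. Proposition \ref{prop:rec} applies to all of them with the same $n_0$. It gives $\pm Y_J\ge\frac12$, and
\[
\Big|Y_n-\sin\Big(\frac\pi2Y_{n+1}+\theta_n\Big)\Big|\le n^{-15},\qquad|\theta_n|\le\frac\pi{200},\qquad n_0\le n<J.
\]
By downward induction, $\pm Y_n\ge\frac12$ for $n_0\le n\le J$.

Let $J\to\infty$ along convergent subsequences. The displacements $y$ are bounded in $W^{1,2}((0,T)\times Q)$, so they converge strongly in $L^2$, and each $Y_n$ passes to the limit. We obtain two weak solutions with the same data $\vr_0,H$. One has $Y_n\ge\frac12$ for all $n\ge n_0$, and the other has $Y_n\le-\frac12$ for all $n\ge n_0$. They differ on every interval $(0,t)$, which proves Theorem \ref{thm:det}. \qed

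\section{Conclusion, sharpness, open questions}

The estimates above also show that the regularity of the density in our examples cannot be raised beyond $\alpha=1$.

\begin{proposition}\label{prop:sharp}
Let $\vr_0\in C^\alpha(\overline Q)$ with $\alpha>1$ be uniformly close to $1$ and equal to $1$ near $\partial Q$. Let $H$ be positive and H\"older continuous on $[0,T]\times\overline Q$, and let $\vF\in C_c^\infty(Q;\R^3)$. For every path satisfying \eqref{path} there is $\tau>0$ such that all solutions of \eqref{P} coincide on $(0,\tau)$.
\end{proposition}

\begin{proof}
Repeat the proof of Proposition \ref{prop:ref} with $\varpi=1$, $r_0=\vr_0$, a small $\gamma$, and $rH$ in place of $r\bar H$. This gives a classical solution on a short interval $(0,\tau)$, with $|\Div\tilde\bS|\les1$ and $|\nabla\Theta|\les\sqrt\tau$. In \eqref{REI} we now have $\cE(0)=0$ and $\cR_3=\lambda(\vr-r)H$. The right-hand side of \eqref{REI} is then
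\[
\les\sqrt\tau\Big(\esssup_{(0,\tau)}\cE+\int_0^\tau\cD\Big).
\]
Hence $\cE=\cD=0$ on $(0,\tau)$ if $\tau$ is small, and the weak solution is the classical one.
\end{proof}

Thus, under the hypotheses of \cite{BF}, the probabilistically weak notion of solution is necessary, and its necessity does not rest on vacuum, large data or irregular noise. Our construction does rely on a heat source with a small H\"older exponent, and on a noise coefficient that vanishes to high order at one point. It does not decide whether pathwise solutions can fail to exist when $H=0$, or after a singularity has formed from smooth data.

\end{document}
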